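\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\p}{\partial}
\newcommand{\vp}{\varphi}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title{The Monge--Amp\`ere transmission problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study convex functions whose Monge--Amp\`ere measure is the sum of a positive density and a positive layer on a hypersurface $\Gamma$. In the plane we settle the question of regularity up to $\Gamma$. For an arbitrary $C^3$ curve, every Alexandrov solution has a gradient jump at each point of $\Gamma$ and is $C^{2,\alpha}$ up to $\Gamma$ from both sides. The density of the layer is assumed to be $C^1$, and the result fails if it is only Lipschitz. In higher dimensions we prove the same conclusion for strictly convex solutions when $\Gamma$ is flat. As an application, the solution of the Minkowski problem in $\RR^3$ for a smooth measure with smooth layers on closed curves is a piecewise smooth $C^{1,1}$ surface.
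\end{abstract}

\maketitle

\section{Introduction}

The Minkowski problem asks for a convex body in $\RR^{n+1}$ with a given surface area measure. A finite measure on $\Sp^n$ whose centroid is the origin, and which is not carried by a great subsphere, determines such a body uniquely up to translation, see \cite[Chapter 8]{Sch}. If the measure has a smooth positive density, the body is smooth by the work of Nirenberg \cite{Nir}, Pogorelov \cite{Pog} and Cheng--Yau \cite{CY}. Caffarelli \cite{C1,C2,C3} extended the theory to bounded and to H\"older densities.

Singular parts of the measure create degenerate pieces of the boundary. An atom corresponds to a facet, and mass on a hypersurface of $\Sp^n$ corresponds to a family of segments. The simplest example of the second kind is the convex hull of two balls, in which two spherical caps are joined by a developable band. This suggests the following question.

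\medskip
\noindent\textbf{Minkowski problem with a layer.}
\textit{Suppose that the surface area measure of a convex body is the sum of a smooth positive density on $\Sp^n$ and a smooth positive density on a closed hypersurface. Does its boundary consist of smooth positively curved pieces joined by smooth developable bands?}
\medskip

Much is known about atoms. By the Legendre transform they lead to an obstacle problem, whose free boundary was studied by Savin \cite{Sav05} and Huang--Tang--Wang \cite{HTW}. Mooney--Rakshit \cite{MR} showed that, in dimensions at least three, singularities can propagate between atoms. Rakshit--Sen \cite{RS} recently constructed solutions whose Monge--Amp\`ere measure has a singular part of low codimension, and studied their smoothness away from it. Measures carried entirely by a submanifold occur in optimal transport between unequal dimensions, see McCann--Pass \cite{MP}.

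For uniformly elliptic equations, a layer on a hypersurface gives a transmission problem. There, regularity up to the interface was proved by De Silva--Ferrari--Salsa \cite{DFS}, Caffarelli--Soria-Carro--Stinga \cite{CSS} and Soria-Carro--Stinga \cite{SS}. We know of no corresponding result for the Monge--Amp\`ere equation, and the existing theory does not apply directly. The measure is not doubling, since a convex set may meet the layer only near its own boundary. The boundary estimates of Caffarelli--Nirenberg--Spruck \cite{CNS}, Trudinger--Wang \cite{TW} and Savin \cite{Sav} start from regular Dirichlet data on a convex domain. Here the values on the interface are unknown, and a curved interface always has a non-convex side.

\subsection{Setup and the problem}
Let $u$ be a convex function on an open convex set $\Omega\subset\RR^n$, and let $R$ be a positive continuous function on $\RR^n$. For Borel sets $E\subset\Omega$ put
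\[
M_Ru(E):=\int_{\p u(E)}R(\xi)\,d\xi .
\]
The choice $R=1$ gives the Monge--Amp\`ere measure $Mu$. The choice $R=(1+|\xi|^2)^{-(n+1)/2}$ gives the Gauss curvature measure of the graph of $u$. Let $\Gamma$ be an embedded hypersurface without boundary which is closed in $\Omega$. We consider the equation
\begin{equation}\label{eq}
M_Ru=f\,dX+g\,\HH^{n-1}|_\Gamma\qquad\text{in }\Omega .
\end{equation}

\begin{defn}
A function on $\Omega\setminus\Gamma$ is \emph{piecewise} $C^{k,\alpha}$ if it is locally $C^{k,\alpha}$ and, near every point of $\Gamma$, its restriction to either side is $C^{k,\alpha}$ up to $\Gamma$. When we call such a function positive, we include its one-sided limits on $\Gamma$.
\end{defn}

\noindent\textbf{Monge--Amp\`ere transmission problem.}
\textit{If $\Gamma$ is regular and $f,g,R$ are regular and positive, is a solution of \eqref{eq} piecewise $C^{2,\alpha}$?}
\medskip

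For $n\ge3$ one must assume that $u$ is strictly convex, because of Pogorelov's singular solutions \cite{Pog}. In a projective chart of $\Sp^n$, the Minkowski problem with a layer takes the form \eqref{eq} with $R=1$.

\subsection{Main results}
Our main theorem answers the question in the plane, and for flat interfaces in every dimension. It is local, so no boundary condition is imposed.

\begin{thm}\label{thm1}
Let $u$ be a convex solution of \eqref{eq} with positive $f,g,R$, and let $\alpha\in(0,1)$. Assume one of the following.
\begin{enumerate}
\item $n=2$, the curve $\Gamma$ is $C^3$, $f$ is piecewise $C^\alpha$, and $g,R$ are $C^1$.
\item $n\ge3$, $\Gamma$ is the intersection of $\Omega$ with a hyperplane, $f$ is piecewise $C^2$, $g$ is $C^2$, $R=1$, and $u$ is strictly convex.
\end{enumerate}
Then, for every $X\in\Gamma$, the set $\p u(X)$ is a segment of positive length normal to $\Gamma$. Moreover $u$ is piecewise $C^{2,\alpha}$, and $D^2u$ is positive definite up to $\Gamma$ on both sides. If $\Gamma,g,R$ are smooth and $f$ is piecewise smooth, then $u$ is piecewise smooth.
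\end{thm}

Theorem \ref{thm1} yields the following answer to the Minkowski problem with a layer.

\begin{thm}\label{thm2}
Let $\Gamma\subset\Sp^n$ be a finite disjoint union of smooth simple closed curves if $n=2$, and a great subsphere if $n\ge3$. Let $K\subset\RR^{n+1}$ be a convex body with surface area measure $f\,\HH^n+g\,\HH^{n-1}|_\Gamma$, where $f>0$ is piecewise smooth and $g>0$ is smooth. Then the support function of $K$ is piecewise smooth, and $\p K$ is $C^{1,1}$. The faces of $K$ with normal in $\Gamma$ are segments of positive length, and they rule smooth bands with smooth boundary. The rest of $\p K$ is smooth and positively curved up to the bands.
\end{thm}

In Theorem \ref{thm1}(1) the curvature of $\Gamma$ may vanish and change sign arbitrarily. The hypothesis on $g$ is sharp. In Example \ref{ex}, $\Gamma$ is a parabola, $g$ is Lipschitz, and $D^2u$ is unbounded on one side. The case of a curved interface in dimensions $n\ge3$ is not settled here.

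\subsection{Outline of the proof}
Write $\Gamma$ as a graph $\{y=\rho(x)\}$. Let $\vp$ be the trace of $u$ on $\Gamma$, and let $p^\pm$ be the one-sided values of $u_y$. When $R=1$, the equation on $\Gamma$ reads
\[
\int_{p^-}^{p^+}\det(D^2\vp-sD^2\rho)\,ds=g\sqrt{1+|D\rho|^2}.
\]
Thus the jump $p^+-p^-$ is not prescribed. It is coupled to the tangential Hessian, and the relation may degenerate in two ways.

First, the jump could vanish at a point. In the plane we show that the gradient image of a short arc around such a point nearly fills its convex hull. This limits the rate at which the jump can decay, and a barrier shows that the rate is too slow. Another barrier then gives a uniform lower bound for the jump, and hence $\vp\in C^{1,1}$. For flat $\Gamma$, Pogorelov's estimate in the tangential directions replaces these arguments.

Second, the tangential Hessian could vanish on the convex side of a curve, which would make the double normal derivative infinite. At such a point the integral above is stationary with respect to the corresponding endpoint. This allows us to expand $\vp$ to third order. We then reach a contradiction as in the Dirichlet problem with $C^3$ data \cite{Wang,TW,Sav}. Once both degenerations are excluded, we apply Savin's boundary estimates in paraboloids tangent to $\Gamma$.

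\subsection*{Organization of the paper}
Section \ref{sec2} derives the equation on the interface and records the known results that we use. Section \ref{sec3} contains the estimates on the interface. In Section \ref{sec4} we prove Theorems \ref{thm1} and \ref{thm2} and give the example.

\section{The Monge--Amp\`ere measure on the interface}\label{sec2}

Fix a point of $\Gamma$ and take it as the origin. After a rotation, in a small ball $B\Subset\Omega$ about $0$ we have
\[
\Gamma=\{y=\rho(x)\},\qquad \rho(0)=0,\quad D\rho(0)=0,
\]
where $X=(x,y)\in\RR^{n-1}\times\RR$. Put $B^\pm=B\cap\{\pm(y-\rho(x))>0\}$. There are positive constants $L,\lambda,\Lambda$ such that $|\xi|\le L$ on $\p u(B)$, and
\[
Mu\ge\lambda\,dX\quad\text{in }B,\qquad Mu\le\Lambda\,dX\quad\text{in }B\setminus\Gamma .
\]
We may subtract an affine function from $u$, or reflect $y$, since this only changes $R$ by an isometry. Positive constants $c,C$ may depend on $u$ and on the data.

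Define
\[
\vp(x)=u(x,\rho(x)),\qquad \vp_s=\vp-s\rho,\qquad
p^\pm(x)=\lim_{d\to0^\pm}\frac{u(x,\rho(x)+d)-\vp(x)}{d},
\]
and put $J=p^+-p^-$ and $G=g\sqrt{1+|D\rho|^2}$. For $z\in\RR^{n-1}$ near $0$ we write $Z=(z,\rho(z))$ and
\[
y_z=y-\rho(z)-D\rho(z)\cdot(x-z).
\]
If $\vp$ is differentiable at $z$, we set
\[
\ell_{z,s}(X)=\vp(z)+D\vp(z)\cdot(x-z)+s\,y_z .
\]
This affine function has gradient $(D\vp_s(z),s)$, and
\begin{equation}\label{gap}
u-\ell_{z,s}=\vp_s(x)-\vp_s(z)-D\vp_s(z)\cdot(x-z)\qquad\text{on }\Gamma .
\end{equation}

The identity \eqref{trans} below is a form of the equation for transport between unequal dimensions in \cite{MP}.

\begin{lem}\label{lem-trans}
The function $\vp$ is semiconvex, $p^+$ is upper semicontinuous, and $p^-$ is lower semicontinuous. If $\vp$ is differentiable at $z$, then
\begin{equation}\label{subd}
\p u(Z)=\{(D\vp_s(z),s):\ p^-(z)\le s\le p^+(z)\}.
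\end{equation}
At almost every point, $D^2\vp_s\ge0$ for all $s\in[p^-,p^+]$, and
\begin{equation}\label{trans}
\int_{p^-}^{p^+}R(D\vp_s,s)\det D^2\vp_s\,ds=G .
\end{equation}
\end{lem}

\begin{proof}
The trace $\vp$ is the supremum of the functions $\ell(x,\rho(x))$, where $\ell$ supports $u$ at a point of $B$. These functions are bounded in $C^2$, so $\vp$ is semiconvex. By convexity, $p^+$ is an infimum and $p^-$ is a supremum of continuous difference quotients.

The projection of $\p u(Z)$ to the last axis is $[p^-(z),p^+(z)]$. If $(\xi',s)\in\p u(Z)$, then $z$ minimizes $\vp_s(x)-\xi'\cdot x$. This gives \eqref{subd}, and also $D^2\vp_s(z)\ge0$ at points of twice differentiability.

Almost all such points are covered by countably many Borel sets on which $D\vp$ is Lipschitz. Let $E$ be a Borel subset of one of them. The map $(z,s)\mapsto(D\vp_s(z),s)$ is Lipschitz on $\{z\in E,\ p^-\le s\le p^+\}$, with Jacobian $\det D^2\vp_s$. Almost every point of its image has one preimage, because the slopes which support $u$ at two points form a null set. By the area formula and \eqref{eq}, the two sides of \eqref{trans} have the same integral over $E$.
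\end{proof}

Since $\vp$ is semiconvex, any lower bound for $D^2\vp$ that holds almost everywhere also holds in the sense of distributions.

For $n=2$, let $\sigma(x)\in[p^-(x),p^+(x)]$ be the mean of $s$ for the weight $R(\vp_s'(x),s)$. Then \eqref{trans} gives a constant $c_0>0$ with
\begin{equation}\label{plane}
\vp''-\sigma\rho''\ \ge\ \frac{c}{J}\ \ge\ c_0\qquad\text{almost everywhere.}
\end{equation}

We shall use the following standard facts, for which we refer to \cite{Fig,Gut}.
\begin{enumerate}
\item[(F1)] Let $v,w$ be convex near the closure of a bounded open set $V$. If $Mw\ge Mv$ in $V$ and $w\le v$ on $\p V$, then $w\le v$ in $V$.
\item[(F2)] (Alexandrov, Heinz.) In the plane, $Mv\ge\lambda\,dX$ implies that $v$ is strictly convex.
\item[(F3)] Let $V$ be a bounded convex set with interior points, and let $V^\eta$ be its dilation by $1-\eta$ about its centroid. Then $|\p v(V^\eta)|\le C(n,\eta)(\osc_Vv)^n/|V|$ for convex $v$.
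\item[(F4)] (Caffarelli \cite{C1,C2,C3}.) Let $\lambda\le\det D^2v\le\Lambda$ in a domain. A contact set of $v$ which is not a point has no extreme point in the domain. Inside a compactly contained section, $v$ satisfies $C^{1,\gamma}$ estimates, and also $C^{2,\alpha}$ estimates if $\det D^2v\in C^\alpha$.
\end{enumerate}

We also need Savin's localization theorem and pointwise boundary estimate, in the following special case.

\begin{thm}[Savin \cite{Sav}]\label{savin}
Let $U=\{N|x|^2<y<r\}$, and let $w\in C(\overline U)$ be convex with $\det D^2w=F$, where $\lambda\le F\le\Lambda$. Assume that $w\ge0$, that $w(0,y)=o(y)$, and that $c|x|^2\le w\le C|x|^2$ on the paraboloid $\{y=N|x|^2\}$.
\begin{enumerate}
\item Near the origin, $w(X)\le C'|X|^2\log^2|X|$.
\item Suppose also that $|F-F_0|\le C|X|^\alpha$ for a constant $F_0$, and that on the paraboloid $w$ differs from a quadratic polynomial in $x$ by at most $C|x|^{2+\alpha}$. Then there is a convex quadratic polynomial $Q$ with $\det D^2Q=F_0$, $|D^2Q|\le C'$, and $|w-Q|\le C'|X|^{2+\alpha}$ near the origin.
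\end{enumerate}
The constant $C'$ and the neighbourhoods depend only on $n$ and the constants in the hypotheses.
\end{thm}

\section{Estimates on the interface}\label{sec3}

We call the side $B^+$ \emph{nondegenerate} if the following holds on some ball $I\subset\RR^{n-1}$ about $0$. The trace $\vp$ belongs to $C^{1,1}(I)$, and there are $c_1>0$ and $N>\sup_I|D^2\rho|$ such that
\begin{equation}\label{nondeg}
D^2\vp_s\ge c_1\,\mathrm{Id}\ \text{ in }I\ \text{ for all }s\in p^+(I),
\qquad 8N\osc_Ip^+\le c_1 .
\end{equation}
For $B^-$ we replace $p^+$ by $p^-$. The aim of this section is the following theorem.

\begin{thm}\label{thm-est}
Under the hypotheses of Theorem \ref{thm1}, both sides are nondegenerate. Moreover, near $0$ we have $J\ge c$, and $p^\pm\in C^\beta$ for every $\beta<1$.
\end{thm}

\subsection{Positivity of the jump}
In this subsection we assume hypothesis (1) of Theorem \ref{thm1}. By (F2), $u$ is strictly convex. Let
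\[
v(\xi)=\max_{X\in\overline B}\,\bigl(\xi\cdot X-u(X)\bigr).
\]
As $\xi$ approaches $\p u(0)$, the maximum point $X$ tends to $0$, and then $\xi\in\p u(X)$.

Suppose that $\p u(0)$ is not a vertical segment of positive length. It is a convex set of area zero, so it contains no such segment. Since $\p u$ has closed graph, \eqref{subd} shows that $J(x)\to0$ as $x\to0$ through points where $\vp$ is differentiable. Hence \eqref{plane} gives
\begin{equation}\label{blow}
\operatorname*{ess\,lim}_{x\to0}\vp''(x)=+\infty .
\end{equation}
In that case all $\vp_s$ with $|s|\le L$ are strictly convex on a fixed interval about $0$.

\begin{lem}\label{lem-C1}
For every $Z\in\Gamma$, the set $\p u(Z)$ lies in a line normal to $\Gamma$ at $Z$. Consequently $\vp\in C^1$.
\end{lem}

\begin{proof}
It suffices to treat $Z=0$. If the claim fails, then $\p u(0)$ is a non-vertical segment, and \eqref{blow} holds. The projection of this segment to the first axis is $[\vp'(0-),\vp'(0+)]$.

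Let $(\xi_1,s)\in\p u(Z)$ with $z\ne0$ small. By the convexity of $\vp_s$, we have $\xi_1\ge\vp'(0+)$ if $z>0$, and $\xi_1\le\vp'(0-)$ if $z<0$. Let $W$ be a small disc about the midpoint of $\p u(0)$. Then each point of $W\setminus\p u(0)$ is a subgradient of $u$ at a point of $B\setminus\Gamma$. Therefore $|E|\le\Lambda|\p v(E)|$ for all compact $E\subset W$. By (F2), $v$ is strictly convex in $W$. This is absurd, since $v$ is constant on $\p u(0)$.

It follows that $\vp$ is differentiable everywhere. Being semiconvex, it is $C^1$.
\end{proof}

\begin{lem}\label{lem-jump}
We have $J(0)>0$.
\end{lem}

\begin{proof}
Suppose that $J(0)=0$. We normalize so that $u(0)=0$ and $\p u(0)=\{0\}$. Then $u,v\ge0$, $\vp'(0)=0$, and \eqref{blow} holds. Put
\[
a=a(t)=\vp'(t)-\vp'(-t).
\]
As $t\to0$ we have $a\to0$ and $a/t\to\infty$. Let $P_t=\p u(\Gamma\cap\{|x|\le t\})$, and let $D_t$ be its convex hull. These sets shrink to $\{0\}$, so \eqref{eq} gives
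\begin{equation}\label{area}
|\p u(\Gamma\cap\{-t\le x\le\tau t\})|=\Bigl(\frac{G(0)}{R(0)}+o(1)\Bigr)(1+\tau)t,\qquad |\tau|\le1 .
\end{equation}

\smallskip
\noindent\textit{Step 1.} We show that $|D_t\setminus P_t|=o(|D_t|)$.

On $P_t$ we have $|\xi_1|\le a+Ct$, and hence $v\le(a+Ct)t+Ct^2$. By convexity, for small $t$,
\begin{equation}\label{vbound}
0\le v\le 2at\qquad\text{on }D_t .
\end{equation}
The convex set $\{(\xi_1,s):|s|\le L,\ \vp_s'(-t)\le\xi_1\le\vp_s'(t)\}$ contains $P_t$, and so it contains $D_t$. It does not meet $\p u(Z)$ if $|z|>t$ and $z$ is small. Thus each point of $D_t\setminus P_t$ is a subgradient at a point of $B\setminus\Gamma$. By (F3), \eqref{vbound} and $|D_t|\ge ct$,
\[
|D_t^\eta\setminus P_t|\le\Lambda|\p v(D_t^\eta)|\le C_\eta\frac{a^2t^2}{|D_t|}\le C_\eta\, a^2|D_t| .
\]
Letting first $t\to0$ and then $\eta\to0$ proves the claim.

\smallskip
\noindent\textit{Step 2.} We show that $a(t)\le Ct^{3/4}$, and that $D_t$ contains a point $(0,s)$ with $|s|\ge ct/a$.

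Let $j(\xi_1)$ be the length of the vertical chord of $D_t$ over $\xi_1$, divided by $|D_t|$. This is a concave probability density on an interval of length $b=a+O(t)$, so $1/b\le\max j\le2/b$. Let $T:[0,1]\to\RR$ be the inverse of its distribution function, so that $T'=1/(j\circ T)$.

The function $(j\circ T)^2$ has derivative $2j'\circ T$, and is therefore concave. It follows that $T'$ is convex and that
\begin{equation}\label{quant}
\frac b2\le T'(m)\le\frac{b}{\sqrt{\min\{m,1-m\}}} .
\end{equation}
The convexity of $T'$ gives $T(\frac34)-T(\frac14)\le b/2$.

The part of $P_t$ coming from $x\le\tau t$ lies in $\{\xi_1\le\vp'(\tau t)+Ct\}$. The remaining part lies in $\{\xi_1\ge\vp'(\tau t)-Ct\}$. By Step 1, \eqref{area} and \eqref{quant},
\[
T\Bigl(\frac{1+\tau}2\Bigr)=\vp'(\tau t)+o(a),\qquad \tau=0,\pm\tfrac12 .
\]
The values $\tau=\pm\frac12$ give $a(t/2)\le(\frac12+o(1))a(t)$. Iterating, we obtain $a(t)\le Ct^{3/4}$. The value $\tau=0$ and the lower bound in \eqref{quant} give $T(\frac14)<0<T(\frac34)$. The upper bound in \eqref{quant} then gives $j(0)\ge1/(2b)$. So the chord of $D_t$ over $\xi_1=0$ has length at least $ct/a$, which proves the claim.

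\smallskip
\noindent\textit{Step 3.} After a reflection we may assume that $s>0$. Note that $s\to0$ as $t\to0$. Consider the convex set
\[
V=\{X\in B:\ u(X)<sy/2\}.
\]
It contains $(0,y)$ for all small $y>0$. By strict convexity it shrinks to the origin as $t\to0$. By \eqref{vbound} we have $u\ge sy-2at$, so $0<y<H:=4at/s$ in $V$. Moreover,
\[
\vp(x)\le u+L|y-\rho(x)|\le C(y+x^2)\qquad\text{in }V .
\]
By \eqref{blow}, for small $t$ this forces $V\subset B^+$ and $x^2\le y$ in $V$. Put
\[
w=\frac{sy}2+\sqrt{\Lambda H}\,\Bigl(-y+\frac{x^2}2+\frac{y^2}{2H}\Bigr).
\]
Then $\det D^2w=\Lambda$, and $w\le sy/2=u$ on $\p V$. By (F1), $w\le u$ in $V$. Along the $y$-axis this gives $s/2-\sqrt{\Lambda H}\le p^+(0)=0$, that is, $s^3\le16\Lambda at$. By Step 2 we obtain $t^2\le Ca^4\le Ct^3$, which is false for small $t$.
\end{proof}

\subsection{Tangential $C^2$ estimate}
We keep hypothesis (1) in the next two lemmas. The first one spreads the jump from the origin to nearby points.

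\begin{lem}\label{lem-prop}
Let $p^-(0)<s<p^+(0)$, and suppose that $\vp_s''\ge c>0$ near $0$. Then $p^-(z)\le s\le p^+(z)$ for all $z$ near $0$.
\end{lem}

\begin{proof}
After subtracting $\ell_{0,s}$ we have $s=0$, $\vp(0)=\vp'(0)=0$ and $u\ge c|y|$. We first claim that
\begin{equation}\label{growth}
u\ge c_2(x^2+|y|)\qquad\text{near }0 .
\end{equation}

By \eqref{subd}, $k(x)=\vp'(x)-\sigma(x)\rho'(x)$ is the first component of a subgradient at $(x,\rho(x))$. Let $r>0$ be small, and suppose that $k(x)\le c_0x/2$ almost everywhere on $[\theta r,r]$. Since $x\rho''-\rho'=O(x^2)$, \eqref{plane} gives
\[
\Bigl(\frac{\vp'}x\Bigr)'\ge\frac{c_0x-k+\sigma(x\rho''-\rho')}{x^2}\ge\frac{c_0}{4x}
\]
on this interval, in the sense of distributions. On the same interval $\vp'/x=k/x+\sigma\rho'/x\le C$, while $\vp'/x\ge-C$ by semiconvexity. This is impossible if $\theta$ is a sufficiently small constant.

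Hence $k(z)>c_0z/2$ for some $z\in[\theta r,r]$. For a large constant $A$ we get
\[
u(Ar,0)\ge\vp(z)+k(z)(Ar-z)-L|\rho(z)|\ge\bigl(\tfrac12c_0\theta(A-1)-C\bigr)r^2\ge r^2 .
\]
The same argument applies for negative $x$. Thus $u\ge\max\{c|y|,\ cx^2-L|y|\}$ near $0$, and \eqref{growth} follows.

We may assume that $\vp''\ge c_2$ near $0$. Put
\[
w_z=\ell_{z,0}+\frac{c_2}4(x-z)^2+\frac{\Lambda}{c_2}\,y_z^2 ,
\]
so that $\det D^2w_z=\Lambda$. On $\Gamma$ we have $|y_z|\le C(x-z)^2$. Fix a small $r>0$. By \eqref{gap}, $w_z\le u$ on $\Gamma\cap B_r$ for $|z|<r$. By \eqref{growth}, $w_0<u$ on $\p B_r$. Since $\vp\in C^1$, also $w_z<u$ on $\p B_r$ for $z$ near $0$. Applying (F1) on both sides of $\Gamma$, we obtain $u\ge w_z\ge\ell_{z,0}$ in $B_r$. So $\ell_{z,0}$ supports $u$ at $Z$, as required.
\end{proof}

From now on, under hypothesis (1), we orient the $y$-axis so that $\rho''(0)\ge0$.

\begin{lem}\label{lem-C11}
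Near $0$ we have $J\ge c$ and $\vp\in C^{1,1}$. The side $B^-$ is nondegenerate. If $\rho''(0)=0$, then $B^+$ is nondegenerate as well.
\end{lem}

\begin{proof}
By \eqref{plane}, $\vp_s''\ge c_0+(\sigma-s)\rho''$. If $\rho''(0)=0$, this gives $\vp_s''\ge c_0/2$ near $0$ for all $|s|\le L$. If $\rho''(0)>0$, fix a small $\delta\in(0,J(0))$. By lower semicontinuity, $\sigma\ge p^-\ge p^-(0)-\delta$ near $0$. Hence $\vp_s''\ge c_0/2$ near $0$ for all $s\le p^-(0)+\delta$.

Lemma \ref{lem-prop} now shows that $p^-$ is continuous at $0$. When $\rho''(0)=0$, it shows the same for $p^+$. In both cases it provides $s_1<s_2$ with $[s_1,s_2]\subset[p^-(z),p^+(z)]$ for all $z$ near $0$. In particular $J\ge s_2-s_1$. For $z_1<z_2$ near $0$, \eqref{subd} and \eqref{eq} give
\[
\int_{s_1}^{s_2}\bigl(\vp_s'(z_2)-\vp_s'(z_1)\bigr)\,ds\le|\p u(\Gamma\cap\{z_1\le x\le z_2\})|\le C(z_2-z_1).
\]
Thus $\vp\in C^{1,1}$. For the sides in question, \eqref{nondeg} holds on a sufficiently small interval by the continuity just proved.
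\end{proof}

For a flat interface we use Pogorelov's estimate \cite{Pog} in the tangential directions.

\begin{lem}\label{lem-flat}
Assume hypothesis (2) of Theorem \ref{thm1}, except for strict convexity. Suppose that $0\in S:=\{u<\ell\}\Subset\Omega$ for some affine function $\ell$. Then, near $0$, we have $c\,\mathrm{Id}\le D^2\vp\le C\,\mathrm{Id}$, and $J\ge c$ almost everywhere. Both sides are nondegenerate.
\end{lem}

\begin{proof}
Let $F_\varepsilon$ be a mollification of the measure $Mu$, and let $e$ be a unit vector parallel to $\Gamma$. Near $\overline S$, the first two derivatives of $Mu$ in the direction $e$ are measures bounded by $C\,Mu$. Hence
\[
|(\log F_\varepsilon)_e|+|(\log F_\varepsilon)_{ee}|\le C .
\]
Take smooth uniformly convex domains $S_\varepsilon\to S$. By \cite{CNS} there are smooth convex solutions of $\det D^2u_\varepsilon=F_\varepsilon$ in $S_\varepsilon$ with zero boundary values. They converge locally uniformly to $u-\ell$, see \cite{Fig}.

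Put $w=u_\varepsilon+\frac12(\ell-u)(0)$. By Alexandrov's estimate, $\{w<0\}$ stays at a fixed distance from $\p S_\varepsilon$. So $w$ and $Dw$ are uniformly bounded on this set. Consider the maximum point of $\log|w|+\log w_{ee}+\frac12w_e^2$ in $\{w<0\}$. Diagonalize $D^2w$ there by a unimodular change of variables which preserves $\p_e$. Pogorelov's computation then gives
\[
\frac nw-\frac{w_e^2}{w^2w_{ee}}+\frac{(\log F_\varepsilon)_{ee}}{w_{ee}}+w_{ee}+w_e(\log F_\varepsilon)_e\le0 .
\]
Multiplying by $w^2w_{ee}$, we find $|w|w_{ee}\le C$ at that point, and therefore everywhere in $\{w<0\}$. Letting $\varepsilon\to0$, we obtain $0\le D^2\vp\le C\,\mathrm{Id}$ near $0$.

Now \eqref{trans} reads $J\det D^2\vp=g$, and $J\le2L$. This gives $J\ge c$ almost everywhere and $D^2\vp\ge c\,\mathrm{Id}$. Since $\rho=0$, \eqref{nondeg} holds on both sides with a small $N>0$.
\end{proof}

\subsection{$C^{1,\beta}$ estimate}
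The next lemma holds in every dimension. We state it for $B^+$; the version for $B^-$ follows by reflection. Write $\ell_z=\ell_{z,p^+(z)}$.

\begin{lem}\label{lem-side}
Suppose that $B^+$ is nondegenerate, and let $\alpha\le\beta<1$.
\begin{enumerate}
\item Near $0$ we have $p^+\in C^\beta$. For small $|x|$ and small $d>0$,
\begin{equation}\label{first}
|u(x,\rho(x)+d)-\vp(x)-p^+(x)d|\le Cd^{1+\beta}.
\end{equation}
\item Let $z$ be near $0$, and suppose that $\vp$ differs from a quadratic polynomial by at most $C|x-z|^{2+\alpha}$. Then there is a convex quadratic polynomial $Q_z$ such that
\begin{equation}\label{second}
|u-Q_z|\le C'|X-Z|^{2+\alpha}\qquad\text{in }\overline{B^+}\text{ near }Z .
\end{equation}
Moreover $|D^2Q_z|\le C'$ and $\det D^2Q_z=f^+(Z)/R(D\ell_z)$, where $f^+$ is the limit of $f$ from $B^+$. The constants are uniform in $z$.
\end{enumerate}
\end{lem}

\begin{proof}
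For a small fixed $r$, the convex domain $U_z=\{N|x-z|^2<y_z<r\}$ lies in $B^+$. A point of its paraboloidal boundary has the form $X=(x,\rho(x)+d)$ with $0\le d\le2N|x-z|^2$. By convexity, $u(X)\ge\vp(x)+p^+(x)d$. So \eqref{gap} and \eqref{nondeg} give
\[
u(X)-\ell_z(X)\ge\frac{c_1}2|x-z|^2-d\osc_I p^+\ge\frac{c_1}4|x-z|^2 .
\]
Also $u(X)-\ell_z(X)\le C|x-z|^2$, because $\vp\in C^{1,1}$ and $u$ is Lipschitz. Theorem \ref{savin}(1) therefore applies to $u-\ell_z$ in the coordinates $(x-z,y_z)$. It gives
\begin{equation}\label{loc}
0\le u-\ell_z\le C|X-Z|^{1+\beta}\qquad\text{in }U_z .
\end{equation}
This contains \eqref{first}.

If $t=|z-z'|$ is small, then $U_z\cap U_{z'}$ contains a ball of radius $t$ within distance $Ct$ of $Z$. Comparing \eqref{loc} at $z$ and $z'$ on this ball gives $|D\ell_z-D\ell_{z'}|\le Ct^\beta$. This proves (1).

For $X=(x,\rho(x)+d)$ with $d>0$ small, the ball $B_{d/2}(X)$ lies in $U_x$. By \eqref{loc} and convexity, $|Du(X)-D\ell_x|\le Cd^\beta$. Hence $|Du(X)-D\ell_z|\le C|X-Z|^\beta$ in $B^+$. So the function $f/R(Du)$ is $C^\alpha$ at the point $Z$.

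In the region $0\le d\le2N|x-z|^2$, part (1) gives
\begin{equation}\label{thin}
u(x,\rho(x)+d)=\vp(x)+p^+(z)d+O(|x-z|^{2+\beta}).
\end{equation}
On the paraboloid, $d$ is a quadratic polynomial in $x$ up to an error $O(|x-z|^3)$. Thus Theorem \ref{savin}(2) applies and gives \eqref{second} in $U_z$. Since $\p_yQ_z(Z)=p^+(z)$, \eqref{thin} extends the estimate to the region between $\Gamma$ and the paraboloid.
\end{proof}

\subsection{Double normal estimate}
It remains to treat the convex side of a plane curve. In view of the equation, a lower bound for $\vp''-p^+\rho''$ plays the role of an upper bound for the double normal derivative.

\begin{lem}\label{lem-normal}
Assume hypothesis (1) of Theorem \ref{thm1} and $\rho''(0)>0$. Then $B^+$ is nondegenerate.
\end{lem}

\begin{proof}
Fix $\beta\in(\alpha,1)$ with $\beta(1+\alpha/2)>1$; in particular $\beta>\frac12$. By Lemmas \ref{lem-C11} and \ref{lem-side}, $p^-\in C^\beta$ near $0$. In the integrals below, $R$ stands for $R(\vp_s'(x),s)$. Define $q(x)>p^-(x)$ by
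\begin{equation}\label{defq}
\int_{p^-}^{q}R\cdot(q-s)\,ds=\frac{G}{\rho''}.
\end{equation}
By the implicit function theorem, $q$ is a $C^1$ function of $(x,\vp'(x),p^-(x))$. Thus $q\in C^\beta$.

Put $\tau=\vp''/\rho''$. By Lemma \ref{lem-trans}, almost everywhere we have $\tau\ge p^+$ and
\[
\int_{p^-}^{p^+}R\cdot(\tau-s)\,ds=\frac G{\rho''}.
\]
Comparing with \eqref{defq}, we find $p^+\le q$ and
\[
(\tau-q)\int_{p^-}^{p^+}R\,ds=\int_{p^+}^qR\cdot(q-s)\,ds .
\]
Since $J\ge c$, it follows that
\begin{equation}\label{key}
p^+\le q,\qquad 0\le\vp''-q\rho''\le C(q-p^+)^2\qquad\text{almost everywhere.}
\end{equation}

In particular $\vp_s$ is uniformly convex near $0$ whenever $s<q(0)$. By Lemma \ref{lem-prop},
\begin{equation}\label{liminf}
\liminf_{z\to0}p^+(z)\ge\min\{p^+(0),q(0)\}.
\end{equation}
If $p^+(0)<q(0)$, then $p^+$ is continuous at $0$ and \eqref{nondeg} follows. We assume $p^+(0)\ge q(0)$ and derive a contradiction. Subtract the supporting function $\ell_{0,q(0)}$. Then $u\ge0$ and $\vp(0)=\vp'(0)=q(0)=0$.

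\smallskip
\noindent\textit{Step 1.} We show that
\begin{equation}\label{phi2}
\vp''=q\rho''+O(|x|^{2\beta}).
\end{equation}
Put $e(r)=\esssup_{|x|<r}|p^+|$ and $m(r)=\esssup_{|x|<r}|\vp''|$. By \eqref{key} and \eqref{liminf}, we have $e(r)\to0$ and $m(r)\le C(r^\beta+e(r)^2)$.

Choose $\kappa>0$ with $\rho''\ge2\kappa$ near $0$, so that $y_z\ge\kappa(x-z)^2$ in $B^+$ after shrinking $B$. For $|z|\le r/2$ put $H=\kappa r^2/4$ and $V_z=B^+\cap\{y_z<H\}$. Then $|x|<r$ in $V_z$. Let
\[
w=\ell_{z,0}+\delta\Bigl(-y_z+\frac\kappa4(x-z)^2+\frac{y_z^2}{4H}\Bigr),
\qquad \delta=\frac{8m(r)}\kappa+\sqrt\Lambda\,r .
\]
We have $\det D^2w=\delta^2/r^2\ge\Lambda$, and $w\le\ell_{z,0}-\delta y_z/2$ in $\overline{V_z}$. On $\Gamma\cap\p V_z$ this gives $w\le\vp$, because $\delta\kappa\ge m(r)$. On $\{y_z=H\}\cap\p V_z$ it gives
\[
w\le m(r)r^2-\delta H/2\le0\le u .
\]
By (F1), $w\le u$ in $V_z$, and hence $p^+(z)\ge-\delta$. Together with $p^+\le q$, this yields
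\[
e(r/2)\le C\bigl(r^\beta+e(r)^2\bigr)\le Cr^\beta+\tfrac14e(r)
\]
for small $r$. Iterating, we get $e(r)\le Cr^\beta$. Now \eqref{phi2} follows from \eqref{key}.

\smallskip
\noindent\textit{Step 2.} We show that $q$ is differentiable at $0$.

By \eqref{phi2}, $\vp'=O(|x|^{1+\beta})$ and $\vp=O(|x|^{2+\beta})$. So Lemma \ref{lem-side}(2) applies on the side $B^-$ at $z=0$, and gives a polynomial $Q$. Use \eqref{first} and \eqref{second} on $B^-$ with $d=|x|^{1+\alpha/2}$. We obtain
\begin{align*}
p^-(x)&=\frac{Q(x,\rho(x))-Q(x,\rho(x)-d)}d+O\Bigl(d^\beta+\frac{|x|^{2+\alpha}}d\Bigr)\\
&=p^-(0)+Q_{xy}\,x+o(|x|).
\end{align*}
Thus $p^-$ and $\vp'$ are differentiable at $0$, and so is $q$.

\smallskip
\noindent\textit{Step 3.} By Step 2 and \eqref{phi2},
\[
\vp(x)=\tfrac16\rho''(0)q'(0)\,x^3+o(|x|^3).
\]
Since $\vp\ge0$, the cubic term vanishes. The set $\overline{V_0}$ is the convex hull of an arc of $\Gamma$ in $\{|x|<r\}$. Hence $0\le u\le o(r^3)$ in $V_0$. On the other hand $|V_0|\ge cr^3$. By (F3) and $Mu\ge\lambda\,dX$,
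\[
\osc_{V_0}u\ge c|V_0|\ge cr^3 .
\]
This is a contradiction for small $r$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm-est}}]
Under hypothesis (1), both sides are nondegenerate by Lemmas \ref{lem-C11} and \ref{lem-normal}. Under hypothesis (2), strict convexity provides the section needed in Lemma \ref{lem-flat}, which gives the same conclusion. In both cases $p^\pm\in C^\beta$ by Lemma \ref{lem-side}. So the bound $J\ge c$ holds at every point near $0$.
\end{proof}

\section{Proof of Theorems \ref{thm1} and \ref{thm2}}\label{sec4}

\begin{proof}[\textbf{Proof of Theorem \ref{thm1}}]
Away from $\Gamma$, the regularity of $u$ follows from strict convexity and (F4). Near a point of $\Gamma$ we use the coordinates of Section \ref{sec2}. By Theorem \ref{thm-est} and \eqref{subd}, $\p u(Z)$ is a normal segment of positive length.

Under hypothesis (1), equation \eqref{trans} gives
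\begin{equation}\label{solve}
\vp''=\Bigl(G+\rho''\int_{p^-}^{p^+}sR(\vp_s',s)\,ds\Bigr)\Big/\int_{p^-}^{p^+}R(\vp_s',s)\,ds .
\end{equation}
Since $\vp\in C^{1,1}$ and the right-hand side is $C^\alpha$, we get $\vp\in C^{2,\alpha}$. Under hypothesis (2), $\vp$ is a uniformly convex $C^{1,1}$ solution of $\det D^2\vp=g/J\in C^\alpha$. Then $\vp\in C^{2,\alpha}$ by (F4).

In both cases \eqref{second} holds on each side, uniformly for $z$ near $0$. Consider $B^+$. The eigenvalues of $D^2Q_z$ lie between positive constants. Comparing the expansions at $z$ and $z'$ gives
\begin{equation}\label{QQ}
|D^2Q_z-D^2Q_{z'}|\le C|z-z'|^\alpha .
\end{equation}

Let $X=(z,\rho(z)+d)$ with $d>0$ small, and put
\[
\tilde u(Y)=d^{-2}(u-\ell_z)(X+dY),\qquad |Y|<\tfrac12 .
\]
This function is within $Cd^\alpha$ of a quadratic polynomial $\tilde Q$ with Hessian $D^2Q_z$. So it has a compactly contained section which contains a fixed ball about $0$. By (F4), $\tilde u$ is bounded in $C^{1,\gamma}$ on a smaller ball. The right-hand side of its equation is then H\"older continuous. Using (F4) again, we bound $\tilde u$ first in $C^2$ and then in $C^{2,\alpha}$.

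Consequently $\tilde u-\tilde Q$ solves a uniformly elliptic linear equation with $C^\alpha$ coefficients. Its right-hand side $\det D^2\tilde u-\det D^2Q_z$ has $C^\alpha$ norm $O(d^\alpha)$. Schauder's estimate gives
\[
|D^2u(X)-D^2Q_z|\le Cd^\alpha,\qquad [D^2u]_{C^\alpha(B_{cd}(X))}\le C .
\]
Together with \eqref{QQ}, this shows that $u$ is $C^{2,\alpha}$ up to $\Gamma$ in $B^+$, with positive definite Hessian. The same proof applies in $B^-$.

Finally, let the data be smooth, and suppose that $u$ is piecewise $C^{k,\alpha}$ with $k\ge2$. Then $p^\pm\in C^{k-1,\alpha}$. By \eqref{solve}, or by interior regularity for $\det D^2\vp=g/J$, we get $\vp\in C^{k+1,\alpha}$. Schauder theory for the Dirichlet problem on each side shows that $u$ is piecewise $C^{k+1,\alpha}$. Induction on $k$ finishes the proof.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm2}}]
Let $h$ be the support function of $K$, extended with homogeneity one. Any open hemisphere can be rotated to the lower one. In that chart put $u(X)=h(X,-1)$ for $X\in\RR^n$. The corresponding part of $\p K$ is the graph of the Legendre transform $u^*$, and $\p u(X)$ is the projection of the face with normal $(X,-1)$. Hence $Mu$ is the surface area measure, read in the chart and multiplied by $(1+|X|^2)^{-1/2}$. So $u$ solves an equation of the form \eqref{eq} with $R=1$ and smooth positive data.

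For $n\ge3$ we must check strict convexity. Suppose that the set $\Sigma$ of unit normals at some point of $\p K$ has more than one element. It is compact and lies in an open hemisphere, because $K$ has interior points. In the chart of that hemisphere, $\Sigma$ is a compact contact set $\{u=\ell\}$, and $\Gamma$ is a hyperplane or is empty. By (F4) all extreme points of $\Sigma$ lie on $\Gamma$, so $\Sigma\subset\Gamma$. The section $\{u<\ell+1\}$ is bounded. By Lemma \ref{lem-flat}, the trace of $u$ on $\Gamma$ is uniformly convex near each point of $\Sigma$. This is a contradiction.

Theorem \ref{thm1} now applies in every chart, so $h$ is piecewise smooth. The map $Du$ is a smooth embedding of each side, up to $\Gamma$. The map $(z,s)\mapsto(D\vp_s(z),s)$ is smooth and injective on $\{p^-\le s\le p^+\}$, and its Jacobian $\det D^2\vp_s$ is positive by Theorem \ref{thm-est}. These maps parametrize the positively curved pieces and the bands. Since $D^2u\ge c\,\mathrm{Id}$ locally in the sense of distributions, $u^*$ is locally $C^{1,1}$. Hence $\p K$ is $C^{1,1}$.
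\end{proof}

We end by showing that $g\in C^1$ cannot be weakened to $g\in C^{0,1}$ in Theorem \ref{thm1}(1). The singularity has the scaling of Wang's examples for the Dirichlet problem \cite{Wang}.

\begin{exa}\label{ex}
Let $n=2$, $R=1$ and $\Gamma=\{y=x^2\}$. Define
\[
u(x,y)=
\begin{cases}
\frac23\,(y+x^2)^{3/2}, & y\ge x^2,\\[1mm]
\frac{4\sqrt2}{3}\,|x|^3+(x^2-y)+\frac14(x^2-y)^2, & y\le x^2 .
\end{cases}
\]
This function is continuous, and it is locally convex on each side. We have $p^+=\sqrt2|x|$ and $p^-=-1$, so the jump is positive and $u$ is convex. Direct computation gives
\[
f=1\quad\text{for }y>x^2,\qquad f=1+4\sqrt2\,|x|+\tfrac12(x^2-y)\quad\text{for }y<x^2 .
\]
Since $\vp''=8\sqrt2|x|$, the density of $Mu$ on $\Gamma$ with respect to $dx$ is
\[
G=\int_{p^-}^{p^+}(\vp''-2s)\,ds=\bigl(1+\sqrt2\,|x|\bigr)\bigl(1+7\sqrt2\,|x|\bigr).
\]
Thus all hypotheses of Theorem \ref{thm1}(1) hold, except that $g$ is only locally Lipschitz. However $u(0,y)=\frac23y^{3/2}$ for $y>0$, so $D^2u$ is unbounded near the origin on the upper side.
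\end{exa}

\end{document}
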